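\documentclass[showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{criterion}{Criterion}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}

\title{Global Mean-Field Vacua of Some Four-Fermion Interaction Models\\ with All Fierz Channels Included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacua of two-flavor, $N_c$-color four-fermion models in 4D, 2D and 3D space-time are determined by minimizing the Fierz-invariant mean-field free energy over all quasi-free states, at zero chemical potential and any temperature. No ansatz is made for the channel, color structure or spatial dependence of the condensates. The minimization rests on a sharp local lower bound for the free energy of the Dirac sea, proved for a cubic momentum cutoff. For a pure scalar diquark coupling in 4D, the coexistence of antiquark-quark ($\bar q$-$q$) and diquark ($q$-$q$) condensates, previously predicted for $3\le N_c\le8$, never occurs for even $N_c$. For $N_c=3,5,7$ it begins at exactly $28$, $10$ and $4$ times the critical coupling, and for $N_c\ge9$ only the $\bar q$-$q$ condensate can form. In 2D the predicted coexistence phase is absent, while in 3D a new one appears for $N_c=3$. A necessary and sufficient condition for diquark condensation is also obtained when scalar, gluon-exchange and diquark couplings act together in 4D.
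\end{abstract}
\keywords{four-fermion interactions, Fierz transformations, antiquark-quark and diquark condensates, color number $N_c$, reflection positivity}
\maketitle

\section{Introduction}

Local four-fermion couplings \cite{NJL,GN} are the simplest setting in which massless fermions, here called quarks, acquire a gap dynamically. The gap may come from a $\bar q$-$q$ condensate, from a $q$-$q$ condensate \cite{Buballa}, or from both. The form of the Lagrangian does not decide between them, because a Fierz transformation turns a coupling in one channel into couplings in many others. The vacuum has to be found from the interaction as a whole.

Diquark condensation in the vacuum was examined early in instanton and random matrix models \cite{DFL,VJ}. Zhou derived phase criteria for two flavors and any $N_c$ \cite{Z09}, and applied them in Ref.~\cite{Z15} to the Fierz rearrangements of three couplings in each of 4D, 2D and 3D. His main finding concerns the 4D scalar diquark coupling. For $N_c>9$ it produces a pure $\bar q$-$q$ phase. For $N_c<9$ it produces a pure $q$-$q$ phase, which gives way to coexistence when the coupling exceeds its critical value by the factor
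\begin{equation}
\frac{2(3N_c+1)}{(N_c-1)(N_c-2)} .\label{old}
\end{equation}
That analysis minimizes over two constants, a color-blind mass and a gap pairing two colors, and drops the other Fierz channels. Studies of dense three-color matter have kept color-octet channels within a homogeneous ansatz \cite{BHO,YCL}. Spatial modulations have been tested with plane waves \cite{MGB} or by local stability analysis \cite{PW}. These methods do not give the minimum over all mean fields.

In this paper we find that minimum for the nine models of Ref.~\cite{Z15}, taking $N_c\ge3$ for gluon exchange. Its conclusions for the given $\bar q$-$q$ couplings are proved, while those for the diquark coupling change in every dimension. We also treat the sum of the three 4D couplings, and all results hold at any temperature. Like Ref.~\cite{Z15}, we work in the mean-field approximation, but within it the results are exact.

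The variational framework is that of Bach, Lieb and Solovej \cite{BLS}, who solved the corresponding problem for the half-filled Hubbard model. We use the reflection and chessboard methods of Refs.~\cite{FILS,Lieb,LN}, which have also been applied to chiral order in lattice four-fermion models \cite{GK,FG}. Controlling the energy of the Dirac sea by a weighted square of its density matrix is an idea from Ref.~\cite{BBHS}. The new ingredients are a local bound with all its cases of equality, and its use when one color is left unpaired.

Sect.~\ref{crit} states the bound and the resulting criterion. Sects.~\ref{4D}, \ref{2D} and \ref{3D} treat the 4D, 2D and 3D models, and Sect.~\ref{concl} gives the conclusions. The proof of the bound and the Fierz coefficients are in the Appendices. From now on $N\equiv N_c\ge2$.

\section{A criterion for the vacuum\label{crit}}

\begin{enumerate}
\item The free energy.

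Space is a cubic lattice of dimension $d=1,2,3$ with unit spacing, even side $L\ge4$, $V=L^d$ sites and antiperiodic boundary conditions. The kinetic operator is
\[
h=\sum_j\alpha_jp_j,\qquad p_j\in\tfrac{2\pi}{L}(\mathbb Z+\tfrac12),\quad |p_j|<\pi .
\]
This is the SLAC regularization \cite{DWY}, a sharp momentum cutoff with exact chiral symmetry and no doublers. The Hamiltonian is $q^\dagger hq-\sum_x:\!{\cal L}_{int}(x)\!:$, normal ordered with respect to the free Dirac sea. With $\beta=\gamma^0$ and $\beta'=i\beta\gamma_5$, we choose Majorana representations:
\begin{align*}
&\text{4D:}&&\alpha=(\sigma_1\otimes1,\ \sigma_3\otimes1,\ \sigma_2\otimes\sigma_2),\quad\beta=\sigma_2\otimes\sigma_1,\quad\beta'=\sigma_2\otimes\sigma_3;\\
&\text{2D:}&&\alpha=\sigma_3,\quad\beta=\sigma_2,\quad\beta'=-\sigma_1;\\
&\text{3D:}&&\alpha=(\sigma_3,\sigma_1),\quad\beta=\sigma_2 .
\end{align*}
Then $h^*=-h$, and $\bar q^cOq=q^T\beta Oq$ up to a phase. The dimension of spinor$\otimes$flavor space is denoted by $r$, so $r=8$ in 4D and $r=4$ otherwise.

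A quasi-free state is specified by
\[
n_{ij}=\tfrac12\langle[q_j^\dagger,q_i]\rangle,\qquad k_{ij}=\langle q_jq_i\rangle,\qquad
\Gamma=2\begin{pmatrix}n&k\\k^\dagger&-n^*\end{pmatrix},
\]
where $i,j$ include the site, and the only restriction is $-1\le\Gamma\le1$ \cite{BLS}. The on-site blocks $n(x)$, $k(x)$ and $\rho(x)=\Gamma(x,x)$ are the condensates. They vanish in the free sea. We write $\Tr$ for the full trace and $\tr$ for a trace at one site. At temperature $T\ge0$ the mean-field (Hartree-Fock-Bogoliubov) free energy is
\begin{equation}
F=\tfrac14\Phi(\Gamma)-\sum_xQ\big(n(x),k(x)\big),\qquad \Phi(\Gamma)=\Tr\,[h\Gamma+\varphi(\Gamma)],\label{F}
\end{equation}
where $\varphi(\gamma)=2T\sum_\pm\frac{1\pm\gamma}2\ln\frac{1\pm\gamma}2$ and $Q=\langle:\!{\cal L}_{int}\!:\rangle$. By Wick's theorem $Q$ is a quadratic form containing the direct, exchange and pairing terms. Fierz transformations are operator identities, so they leave $F$ unchanged. By a \emph{vacuum} we mean a global minimizer of $F$, also when $T>0$.

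\item A sharp local bound.

Let $f(\omega)=2T\ln[2\cosh(\omega/2T)]$, which is $|\omega|$ at $T=0$. With $\omega=\sqrt{p^2+m^2}$, define
\[
I(m)=\frac1V\sum_p\frac{f'(\omega)}\omega,\qquad c(m)=\frac1V\sum_pf(\omega)-\frac{m^2}2I(m).
\]
For $m\ge0$, $I(m)$ decreases strictly to zero and $mI(m)$ increases strictly.

\begin{theorem}\label{T1}
At each site let $m(x)\ge0$ be a Hermitian matrix acting on the non-spinor indices. For every Hermitian $\Gamma$ with $-1\le\Gamma\le1$,
\begin{equation}
\Phi(\Gamma)\ge\sum_xK_{m(x)}(\rho(x)),\qquad K_m(\rho)=\tr\big[\tfrac12I(m)^{-1}\rho^2-c(m)\big].\label{local}
\end{equation}
Equality holds if and only if $m(x)=m$ is constant and $\Gamma=\Gamma_M\equiv-f'(h+M)$, where $M$ is a constant Hermitian matrix with $\{M,\alpha_j\}=0$ and $M^2=m^2$. In that case $\rho=-I(m)M$.
\end{theorem}

The proof is in Appendix~\ref{A}. The freedom to let $m$ depend on $x$ is what controls an unpaired color whose direction varies in space.

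Put $\kappa_c=1/I(0)$. Let $\mu(\kappa)$ solve the gap equation $\kappa I(\mu)=1$ if $\kappa>\kappa_c$, and let $\mu(\kappa)=0$ otherwise. Define
\[
\nu(\kappa)=\tfrac12\mu I(\mu),\qquad e(\kappa)=-\tfrac r2c(\mu).
\]
Since $c'=-m^2I'/2$, we have $e'(\kappa)=-r\nu(\kappa)^2$, so $e$ is concave and nonincreasing.

\begin{criterion}
Suppose that for every on-site pair $(n,k)$ there is a Hermitian color matrix $\hat\kappa$, with fixed eigenvalues $\kappa_1,\dots,\kappa_N$, such that
\begin{equation}
Q(n,k)\le\tr\hat\kappa\,(n^2+kk^\dagger).\label{hyp}
\end{equation}
Then $F\ge V\sum_ie(\kappa_i)$. Equality holds exactly for the homogeneous states $\Gamma_M$ whose condensates anticommute with all $\alpha_j$, saturate Eq.~(\ref{hyp}), and satisfy
\begin{equation}
n^2+kk^\dagger=\nu(\hat\kappa)^2,\qquad nk=kn^*.\label{cond}
\end{equation}
\end{criterion}

\begin{proof}
At each site take $m={\rm diag}\,(\mu(\hat\kappa),\mu(\hat\kappa)^*)$. Then
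\begin{equation}
\tfrac14K_m(\rho)=\sum_ie(\kappa_i)+\tr I(\mu(\hat\kappa))^{-1}(n^2+kk^\dagger),\label{Km}
\end{equation}
and $1/I(\mu(\kappa))=\max(\kappa,\kappa_c)\ge\kappa$. Theorem~\ref{T1} gives the bound. Eq.~(\ref{cond}) is the condition $M^2=m^2$. When it holds, colors with $\kappa_i<\kappa_c$ carry no condensate, so the last term of Eq.~(\ref{Km}) equals the right side of Eq.~(\ref{hyp}).
\end{proof}

\item The channels.

Let $X$ run over the tensor products of Pauli and unit matrices in spinor$\otimes$flavor space, and expand
\[
n=r^{-1/2}\sum_XX\otimes Y_X,\qquad k=r^{-1/2}\sum_XX\otimes Z_X ,
\]
with color matrices $Y_X=Y_X^\dagger$ and $Z_X$. We call $X$ a \emph{mass} if it anticommutes with all $\alpha_j$. The masses are the scalar and pseudoscalar channels. For all couplings considered,
\begin{equation}
Q=\sum_X\big[a_X\tr Y_X^2+u_X(\tr Y_X)^2+p_X\tr Z_XZ_X^\dagger\big].\label{Q}
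\end{equation}
Relative to the norm $\tr(n^2+kk^\dagger)$, the eigenvalues of $Q$ are thus $a_X+Nu_X$ (color singlet), $a_X$ (color adjoint) and $p_X$ (diquark). The coefficients are listed in Eq.~(\ref{coef}) of Appendix~\ref{B}.

Eq.~(\ref{hyp}) always holds with $\hat\kappa$ equal to the largest eigenvalue $\kappa$. If $\kappa\le\kappa_c$, the free state is therefore the unique vacuum. \emph{We assume $\kappa>\kappa_c$ from now on.} If the top eigenspace contains combinations of masses obeying Eq.~(\ref{cond}), these are precisely the vacua. This is a rigorous mean-field form of the most attractive channel rule \cite{RDS}.
\end{enumerate}

\section{4D Four-fermion interactions\label{4D}}

The masses are $\beta\tau_\mu$ and $\beta'\tau_\mu$, with $\tau_0=1$. Four of them form the mutually anticommuting set ${\cal A}=\{\beta,\beta'\tau_1,\beta'\tau_2,\beta'\tau_3\}$. We write $\hat A$ for a real unit combination of these, so that $\hat A^2=1$. All couplings are nonnegative.

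\begin{enumerate}
\item Scalar and pseudoscalar-isovector $\bar q$-$q$ couplings.

The Lagrangian is
\begin{equation}
{\cal L}_G=G[(\bar qq)^2+(\bar qi\gamma_5\tau_aq)^2].\label{LG}
\end{equation}
For $X\in{\cal A}$ we have $a_X=2G$ and $u_X=8G$, which gives the singlet eigenvalue $\kappa=(8N+2)G$. Every other eigenvalue is at most $4G$. The vacua are therefore exactly $k=0$, $n=\nu(\kappa)\hat A\otimes1$.

\item Heavy gluon exchange.

We treat
\begin{equation}
{\cal L}_g=-g(\bar q\gamma^\mu\lambda_aq)(\bar q\gamma_\mu\lambda_aq)\label{Lg}
\end{equation}
in all three dimensions at once. The largest singlet eigenvalue is
\begin{equation}
\kappa_g=2(d+1)(N^2-1)g/N,\label{kg}
\end{equation}
and it is attained exactly on the masses. The adjoint eigenvalues are at most $2rg$, and the diquark ones at most $2(d+1)(N+1)g/N$. For $N\ge3$ both are smaller than $\kappa_g$. The vacua then have $k=0$ and $n=\nu(\kappa_g)W\otimes1$, where $W$ is any real combination of masses with $W^2=1$.

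The restriction $N\ge3$ is needed. For $N=2$ in 4D the adjoint current $X=\alpha_j$ has eigenvalue $14g$, while the masses have at most $12g$. Let $T=0$, and let $\bar p$ be the average of $|p|$. Since $\tr(n^2+kk^\dagger)\le4$, a state whose condensates contain only masses has $F/V\ge-8\bar p-48g$. The purely on-site state $n=\frac12\alpha_1\lambda_3$, $k=0$ has $F/V=-56g$. For $g>\bar p$ the vacuum must therefore contain a non-scalar condensate.

\item Scalar diquark coupling.

The Lagrangian is
\begin{equation}
{\cal L}_H=H\sum_AP_A^\dagger P_A,\qquad P_A=q^Tb\lambda_Aq,\qquad b=\beta'\tau_2,\label{LH}
\end{equation}
where $\lambda_A$ are the antisymmetric color generators. Define the sign $\epsilon(X)$ by $bX^Tb=\epsilon(X)X$. It is $+1$ on ${\cal A}$ and $-1$ on the other masses. We keep $r$ general for later use in 3D. The coefficients are
\[
u_X=-a_X=2H\epsilon(X),\qquad p_b=2rH,\qquad p_X=0\quad(X\ne b).
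\]
The competing eigenvalues are $\kappa_\Delta=2rH$ and $\kappa_\sigma=2(N-1)H$. The adjoint ones are $\pm2H$.

For odd $N$ the antisymmetric matrix $Z_b$ is singular, so the diquark channel cannot satisfy Eq.~(\ref{cond}) with $\hat\kappa$ proportional to the identity. We then need a color-dependent $\hat\kappa$.

\begin{lemma}
Let $u>0$ and $\kappa_\Delta>a+Nu$, and define $\kappa_*$ by
\begin{equation}
\frac{N-1}{\kappa_\Delta-a}+\frac1{\kappa_*-a}=\frac1u.\label{star}
\end{equation}
Then $a<\kappa_*<a+Nu$. For a unit color vector $z$, put $\Pi=1-zz^\dagger$ and $\hat\kappa=\kappa_\Delta\Pi+\kappa_*zz^\dagger$. Every Hermitian $Y$ satisfies
\[
a\tr Y^2+u(\tr Y)^2\le\tr\hat\kappa Y^2,
\]
with equality exactly when $Y\propto(\hat\kappa-a)^{-1}$.
\end{lemma}

\begin{proof}
The bounds on $\kappa_*$ follow from Eq.~(\ref{star}). By the Cauchy-Schwarz inequality, $(\tr Y)^2\le\tr(\hat\kappa-a)^{-1}\,\tr[(\hat\kappa-a)Y^2]$, and the first factor is $1/u$.
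\end{proof}

For odd $N$ the Lemma leads to the condensates
\begin{equation}
\begin{gathered}
n=\hat A\otimes(s\Pi+t\,zz^\dagger),\qquad k=b\otimes Z,\qquad ZZ^\dagger=[\nu(\kappa_\Delta)^2-s^2]\,\Pi,\\
t=\nu(\kappa_*),\qquad s=\frac{\kappa_*-a}{\kappa_\Delta-a}\,t .
\end{gathered}\label{odd}
\end{equation}
An antisymmetric $Z$ of this kind exists because $N-1$ is even and $s\le t<\nu(\kappa_\Delta)$. The state is a pure $q$-$q$ phase if $\kappa_*\le\kappa_c$, and a coexistence phase if $\kappa_*>\kappa_c$.

\begin{theorem}\label{T2}
The vacua of ${\cal L}_H$ are exactly the following.

(a) For $N\ge r+1$: $k=0$ and $n=\nu(\kappa_\sigma)\hat A\otimes1$.

(b) For even $N\le r$: $n=0$ and $k=b\otimes Z$, with $ZZ^\dagger=\nu(\kappa_\Delta)^2$.

(c) For odd $N\le r$: the states (\ref{odd}), with $a=-2H$ and $\kappa_*=2(N-1)H/(r+2-N)$.
\end{theorem}

\begin{proof}
Case (b), and case (a) with $N>r+1$, follow from the top eigenspace. At $N=r+1$ the two channels are degenerate. Eq.~(\ref{cond}) then makes $ZZ^\dagger$ a multiple of the identity, so $Z=0$ because $N$ is odd.

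In case (c), choose $z$ with $z^\dagger Z_b=0$, and take $\hat\kappa$ from the Lemma with $u=-a=2H$. The right side of Eq.~(\ref{hyp}) is $\sum_X\tr\hat\kappa(Y_X^2+Z_XZ_X^\dagger)$, and we compare it with Eq.~(\ref{Q}) term by term. The $Z_b$ terms are equal. The other diquark terms satisfy the bound strictly, since $\kappa_*>0$. The Lemma covers $\epsilon(X)=+1$. For $\epsilon(X)=-1$ we need
\begin{equation}
2H[\tr Y^2-(\tr Y)^2]<\tr\hat\kappa Y^2\qquad(Y\ne0).\label{minus}
\end{equation}
Write $Y=y_1\Pi+y_2zz^\dagger+Y'$ with $\tr Y'=z^\dagger Y'z=0$. Neither side has cross terms involving $Y'$, and
\[
\tr\hat\kappa Y'^2\ge\tfrac12\kappa_\Delta\tr Y'^2=rH\tr Y'^2,\qquad r>2.
\]
For $Y'=0$, the left side of Eq.~(\ref{minus}) equals the $\epsilon=+1$ form at $(y_1,-y_2)$ minus $4H(N-1)(N-2)y_1^2$. The Lemma then gives strict inequality if $y_1\ne0$. If $y_1=0$, the left side vanishes and the right side is $\kappa_*y_2^2$. This proves Eq.~(\ref{minus}), and with it Eq.~(\ref{hyp}).

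Among masses, saturation leaves only $Z_b$ and $Y_X\propto(\hat\kappa-a)^{-1}$ for $X\in{\cal A}$. The first condition in Eq.~(\ref{cond}) then gives Eq.~(\ref{odd}). The second holds because $b\hat A^*=\hat Ab$ and $Z$ is supported on the paired colors.
\end{proof}

For $N\le r$, pairing begins at $H_c=\kappa_c/2r$. For odd $N$, coexistence begins at
\begin{equation}
\frac{H_*}{H_c}=\frac{\kappa_\Delta}{\kappa_*}=\frac{r(r+2-N)}{N-1},\label{ratio}
\end{equation}
independently of $L$ and $T$. In 4D the onset of coexistence, in units of $H_c$, compares with Eq.~(\ref{old}) as follows.
\begin{center}
\begin{tabular}{l|ccccccc}
$N$&2&3&4&5&6&7&8\\\hline
Ref.~\cite{Z15}&\ never\ &\ 10\ &\ 13/3\ &\ 8/3\ &\ 19/10\ &\ 22/15\ &\ 25/21\\
Theorem~\ref{T2}&never&28&never&10&never&4&never
\end{tabular}
\end{center}
In the coexistence phase $s/t=1/(10-N)$. For three colors the unpaired quark thus carries seven times the $\bar q$-$q$ condensate of a paired one.

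The difference between the two rows is not a cutoff effect. If only two colors are paired and the adjoint eigenvalue $a$ is dropped, Eq.~(\ref{star}) becomes $2/\kappa_\Delta+(N-2)/\kappa_*=N/\kappa_\sigma$. This gives exactly Eq.~(\ref{old}) for $\kappa_\Delta/\kappa_*$. Both truncations matter: the true minimum pairs as many colors as possible, and the repulsive adjoint channel delays the condensation of the remaining one.

\item The three couplings together.

For ${\cal L}_G+{\cal L}_g+{\cal L}_H$, the channels $X\in{\cal A}$ have $a=2G-8g/N-2H$ and $u=8G+8g+2H$. The competing eigenvalues are
\begin{align*}
\kappa_\sigma&=a+Nu=(8N+2)G+8(N^2-1)g/N+2(N-1)H,\\
\kappa_\Delta&=p_b=4G+8(N+1)g/N+16H.
\end{align*}
The inequality $\kappa_\Delta>\kappa_\sigma$ reads
\begin{equation}
(9-N)H>(4N-1)G+\frac{4(N+1)(N-2)}Ng.\label{main}
\end{equation}

\begin{theorem}\label{T3}
Let $N\ge3$, or $N=2$ and $g=0$.

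(a) If $\kappa_\sigma>\kappa_\Delta$, or if $\kappa_\sigma=\kappa_\Delta$ and $N$ is odd, every vacuum is a homogeneous, color-singlet, pure $\bar q$-$q$ phase.

(b) If Eq.~(\ref{main}) holds and $N$ is even, the vacua are $n=0$, $k=b\otimes Z$, with $ZZ^\dagger=\nu(\kappa_\Delta)^2$.

(c) If Eq.~(\ref{main}) holds and $N$ is odd, every vacuum has a nonzero diquark condensate. For $g=0$ the vacua are exactly the states (\ref{odd}), with
\begin{equation}
\kappa_*=10G+\frac{2(N-1)(4G+H)^2}{(10-N)H-(4N-5)G}.\label{starG}
\end{equation}

(d) If $\kappa_\sigma=\kappa_\Delta$ and $N$ is even, the vacua form the degenerate family $n=s\hat A\otimes1$, $k=b\otimes Z$, with $s^2+ZZ^\dagger=\nu(\kappa_\Delta)^2$.
\end{theorem}

\begin{proof}
Each of the three couplings attains its largest singlet eigenvalue on ${\cal A}$. The adjoint eigenvalues are at most $4G+16g+2H$. The diquark eigenvalues with $X\neq b$ are at most $4G+8(N+1)g/N$. Hence $\kappa_\sigma$ is the largest eigenvalue outside the channel $Z_b$. The last two bounds lie strictly below $\kappa_\sigma$ unless $N=2$ and $G=0$, in which case $\kappa_\Delta>\kappa_\sigma$. If $\kappa_\sigma=\kappa_\Delta$, then $H>0$, and the singlet masses outside ${\cal A}$ lie strictly lower because they have $\epsilon=-1$. Parts (a), (b) and (d) now follow from the top eigenspace as before.

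For (c), first let $g=0$. Eq.~(\ref{main}) implies $N<9$ and $H>0$, and Eq.~(\ref{star}) gives Eq.~(\ref{starG}). Choose $z$ with $z^\dagger Z_b=0$. The Lemma covers $X\in{\cal A}$. Let $\hat\kappa_0$ be the matrix used in Theorem~\ref{T2}, with the same $z$ and $H$. Eq.~(\ref{starG}) and $\kappa_\Delta=16H+4G$ show that $\hat\kappa\ge\hat\kappa_0+4G$. In every remaining channel other than $Z_b$, the $G$ term has eigenvalues at most $4G$. The $H$ term is bounded by $\hat\kappa_0$, strictly so for masses. Thus Eq.~(\ref{hyp}) holds, with the same cases of equality as in Theorem~\ref{T2}.

Now allow $g>0$. A state with $Z_b(x)=0$ at all sites obeys Eq.~(\ref{hyp}) with $\hat\kappa=\kappa_\sigma$, so it has $F\ge VNe(\kappa_\sigma)$. The state (\ref{odd}) has $F=V[(N-1)e(\kappa_\Delta)+e(\kappa_*)]$ by Eq.~(\ref{Km}). With $\delta=\kappa_\Delta-\kappa_\sigma$, Eq.~(\ref{star}) gives
\[
\kappa_*=\kappa_\sigma-\frac{(N-1)u\delta}{u+\delta}>\kappa_\sigma-(N-1)\delta .
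\]
The function $e$ lies below its tangent at $\kappa_\sigma$, strictly so at $\kappa_\Delta$, and $e'\le0$. Therefore $(N-1)e(\kappa_\Delta)+e(\kappa_*)<Ne(\kappa_\sigma)$, and no state with $Z_b\equiv0$ is a vacuum.
\end{proof}

Apart from the degenerate boundary (d), diquarks condense if and only if $\kappa_\Delta>\kappa_c$ and Eq.~(\ref{main}) holds. For three colors, Eq.~(\ref{main}) is $6H>11G+16g/3$. For $N\ge9$ no choice of the three couplings produces a diquark condensate. In the notation of Refs.~\cite{Z09,Z15}, $\kappa_\sigma=8NG_S$ and $\kappa_\Delta=16H_S$. Their boundary $G_S/H_S=2/N$ is thus confirmed against all quasi-free states, although the phases on its diquark side are different.
\end{enumerate}

\section{2D Four-fermion interactions\label{2D}}

Here $r=4$, while the masses and the set ${\cal A}$ have the same form as in 4D. At $T=0$, $\kappa_c\to0$ as $L\to\infty$. Fluctuations restore continuous symmetries in 2D \cite{Coleman}, so the phases below describe the mean-field theory only.

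\begin{enumerate}
\item Scalar and pseudoscalar-isovector $\bar q$-$q$ couplings.

For Eq.~(\ref{LG}), the singlet eigenvalue on ${\cal A}$ is $\kappa=(4N+2)G$, and all others are at most $4G$. The vacua are $k=0$, $n=\nu(\kappa)\hat A\otimes1$.

\item Heavy gluon exchange.

For Eq.~(\ref{Lg}) with $N\ge3$, the argument following Eq.~(\ref{kg}) gives a homogeneous pure $\bar q$-$q$ phase with $\kappa_g=4(N^2-1)g/N$.

\item Scalar diquark coupling.

The Lagrangian is Eq.~(\ref{LH}) summed over $b=\beta'\tau_S$, $S=0,1,3$. The sum $\sum_b\epsilon_b(X)$ is $3$ for $X=1,\beta,\beta'$, it is $-3$ for $X=\alpha$, and it is $\pm1$ for flavor triplets. Hence $\kappa_\sigma=6(N-1)H$ and $\kappa_\Delta=8H$, and the adjoint eigenvalues are at most $6H$.

For $N\ge3$ the vacua are $k=0$, $n=\nu(\kappa_\sigma)(\beta\cos\vartheta+\beta'\sin\vartheta)$. For $N=2$ they are $n=0$, $k=\nu(\kappa_\Delta)\beta'\otimes W\otimes\lambda_2$, with $W$ any symmetric unitary flavor matrix. The two-color vacuum is therefore a pure $q$-$q$ phase, in place of the mixed phase predicted in Ref.~\cite{Z15}.
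\end{enumerate}

\section{3D Four-fermion interactions\label{3D}}

Here $r=4$ and the masses are $\beta\tau_\mu$. Now $\hat A$ denotes a real unit combination of the three anticommuting matrices $\beta\tau_a$.

\begin{enumerate}
\item Scalar and isovector $\bar q$-$q$ couplings.

For ${\cal L}=G[(\bar qq)^2+(\bar q\tau_aq)^2]$, the singlet eigenvalues are $4NG$ on $\beta\tau_a$ and $4(N-1)G$ on $\beta$. All others are at most $4G$. The vacua are the isovector states $k=0$, $n=\nu(4NG)\hat A\otimes1$.

\item Heavy gluon exchange.

For Eq.~(\ref{Lg}) with $N\ge3$, we have $\kappa_g=6(N^2-1)g/N$. The vacua are $k=0$, with $n=\pm\nu(\kappa_g)\beta\otimes1$ or $n=\nu(\kappa_g)\hat A\otimes1$.

\item Pseudoscalar diquark coupling.

The Lagrangian is Eq.~(\ref{LH}) with $b=\beta\tau_2$, so that $\epsilon(\beta\tau_a)=+1$ and $\epsilon(\beta)=-1$. Theorem~\ref{T2} and its proof apply with $r=4$ and with ${\cal A}$ replaced by $\{\beta\tau_a\}$. The vacuum is a pure $q$-$q$ phase for $N=2,4$, and a pure isovector $\bar q$-$q$ phase for $N\ge5$. For $N=3$, Eq.~(\ref{ratio}) gives a pure $q$-$q$ phase for $H_c<H\le6H_c$ and coexistence for $H>6H_c$.

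This coexistence phase is absent from Ref.~\cite{Z15}, which carries over the potential derived for $\langle\bar qq\rangle$ in Ref.~\cite{Z09} to $\langle\bar q\tau_3q\rangle$. The two cases differ. An isoscalar mass $\sigma$ and a pairing gap $\Delta$ give the gaps $|\sigma\pm|\Delta||$. An isovector mass anticommutes with the pairing term and gives $\sqrt{\sigma^2+|\Delta|^2}$.
\end{enumerate}

\section{Conclusions\label{concl}}

We have determined the mean-field vacua of the models of Ref.~\cite{Z15}, allowing every Fierz channel and arbitrary spatial dependence. In all the cases solved, the vacua are homogeneous and contain only scalar or pseudoscalar condensates. The given $\bar q$-$q$ couplings produce no diquark condensate, provided $N_c\ge3$ for gluon exchange.

For a given diquark coupling, the parity of $N_c$ matters as well as its size. A pure $\bar q$-$q$ phase forms for $N_c\ge9$ in 4D, $N_c\ge3$ in 2D and $N_c\ge5$ in 3D. This includes the values $9$ and $5$ left open in Ref.~\cite{Z15}. Below these values an even number of colors pairs completely and never shows coexistence. An odd number leaves one color unpaired, and coexistence begins at the ratio (\ref{ratio}). Temperature enters the phase boundaries only through $\kappa_c$. On heating, the coexistence phase becomes a pure $q$-$q$ phase at $\kappa_c=\kappa_*$, which becomes symmetric at $\kappa_c=\kappa_\Delta$.

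The results have three limits. They concern the mean-field free energy at zero chemical potential. The exclusion of inhomogeneous states is proved for the cubic cutoff. Finally, for odd $N_c$ and $g>0$ in the region (\ref{main}), we have proved that diquarks condense but have not identified the whole vacuum. Theorem~\ref{T1} does not refer to the interaction, so it applies equally to other local couplings and other numbers of flavors.

\appendix
\section{Proof of the local bound\label{A}}

Substituting $\Gamma_M$ in Eq.~(\ref{local}) gives equality. It remains to prove the bound and the necessity of the equality conditions.

The kernel $h(x,x')$ vanishes unless $x$ and $x'$ differ in exactly one coordinate $j$. In that case it is $\alpha_j\eta(x_j-x'_j)$, where
\begin{equation}
\eta(l)=\frac1L\sum_{p_j}p_je^{ip_jl}=-\frac{i\pi}L\,\frac{(-1)^l}{\sin(\pi l/L)}\ne0,\qquad0<|l|<L.\label{kernel}
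\end{equation}

\begin{enumerate}
\item Constant $m$.

Put $\omega=\sqrt{p^2+m^2}$, $y=f'(\omega)$ and $w=\omega/y$. These operators commute with $h$. The on-site block of $w^{-1}$ is $I(m)$. That of $w^{-1}h$ vanishes by the symmetry $p\to-p$.

For $T>0$, $\varphi(\gamma)$ is strictly convex in $\gamma^2$. For numbers $\omega>0$ we have $\varphi'(y)=\omega$ and $\varphi(y)=\omega y-f(\omega)$. The tangent at $\gamma^2=y^2$ gives
\[
\varphi(\gamma)\ge\tfrac12\omega y-f(\omega)+\tfrac12w\gamma^2\qquad(|\gamma|\le1),
\]
with equality only for $\gamma^2=y^2$. At $T=0$ this is just $\gamma^2\le1$. Apply it to each pair of eigenvalues of $\Gamma$ and $\omega$, and sum with the squared overlaps of the eigenvectors as weights. The result is
\[
\Tr\varphi(\Gamma)\ge\Tr\big[\tfrac12\omega y-f(\omega)+\tfrac12w\Gamma^2\big],
\]
with equality only if $\Gamma^2=y^2$.

Let $B$ be the on-site operator with blocks $B(x)=I(m)^{-1}\rho(x)$, and let $R=\Gamma+w^{-1}(h-B)$. Expanding the square gives
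\[
\Tr R^\dagger wR=\Tr\big[w\Gamma^2+2h\Gamma+p^2w^{-1}\big]-\sum_x\tr I(m)^{-1}\rho(x)^2.
\]
Since $\omega y-p^2/w=m^2/w$, the last two displays yield
\begin{equation}
\Phi(\Gamma)\ge\sum_xK_m(\rho(x))+\tfrac12\Tr R^\dagger wR.\label{const}
\end{equation}
This proves Eq.~(\ref{local}) for constant $m$.

Equality requires $\Gamma^2=y^2$ and $w\Gamma=B-h$. Then $(B-h)(B-h)^\dagger=\omega^2$, that is,
\[
BB^\dagger-Bh-hB^\dagger=m^2 .
\]
The on-site blocks give $\rho(x)^2=(mI(m))^2$. Since $mI(m)$ is strictly increasing, $\rho(x)$ commutes with $m$, and $B$ is Hermitian. By Eq.~(\ref{kernel}), the other blocks give $B(x)\alpha_j+\alpha_jB(x')=0$ for any two distinct sites on a line in direction $j$. Each line has at least three sites, so $B$ is constant and anticommutes with every $\alpha_j$. Thus $\Gamma=\Gamma_M$ with $M=-B$.

\item A strict reflection inequality.

For a Hermitian on-site field $D$, let ${\cal G}(D)=\Tr f(h+D)$. Define the commuting involutions $\theta_jD=-\alpha_jD\alpha_j$ on single-site matrices. Cut the lattice into the halves $1\le x_j\le L/2$ and $1-L/2\le x_j\le0$. Let $\bar x$ be the mirror image of $x$, with $\bar x_j=1-x_j$.

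Identify the second half with the first by the mirror map multiplied by $-i\alpha_j$. Then $h+D$ becomes
\[
{\cal H}(E_1,E_2)=\begin{pmatrix}E_1&C\\C&-E_2\end{pmatrix},\qquad E_1=h_++D(x),\quad E_2=h_++\theta_jD(\bar x),
\]
where $h_+$ is the restriction of $h$ to the first half. The matrix $C$ acts only on the coordinate $x_j$. By Eq.~(\ref{kernel}),
\[
C_{ll'}=\frac\pi L\,\frac{(-1)^{l+l'}}{\cos\vartheta_l\cos\vartheta_{l'}\,(\tan\vartheta_l+\tan\vartheta_{l'})},\qquad\vartheta_l=\frac{\pi(l-\frac12)}L,\quad1\le l,l'\le\frac L2 .
\]
It is positive definite, because $1/(\tan\vartheta_l+\tan\vartheta_{l'})$ is the Gram matrix of the independent functions $e^{-\zeta\tan\vartheta_l}$ on $\zeta>0$.

For $\xi>0$ put $\tilde E_i=C^{-1/2}(E_i+i\xi)C^{-1/2}$. Then
\[
|\det({\cal H}(E_1,E_2)+i\xi)|=(\det C)^2\,|\det(1+\tilde E_1\tilde E_2^\dagger)| .
\]
By the Cauchy-Binet formula, the last determinant is the scalar product of the vectors of maximal minors of $(1,\tilde E_1)$ and $(1,\tilde E_2)$. Hence
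\[
|\det(1+\tilde E_1\tilde E_2^\dagger)|^2\le\det(1+\tilde E_1\tilde E_1^\dagger)\det(1+\tilde E_2\tilde E_2^\dagger).
\]
Equality makes the two vectors proportional. They share the minor $1$, and their other minors include all entries of $\tilde E_i$ up to fixed signs. So equality forces $E_1=E_2$.

The function $f$ is a positive superposition of logarithms:
\[
f(\omega)=2T\ln2+2T\sum_{l\ge0}\ln\Big(1+\frac{\omega^2}{(2l+1)^2\pi^2T^2}\Big),\qquad
|\omega|=\frac1\pi\int_0^\infty\ln\Big(1+\frac{\omega^2}{\xi^2}\Big)d\xi .
\]
Therefore, for every $T\ge0$,
\begin{equation}
{\cal G}(D)\le\tfrac12{\cal G}(D_+)+\tfrac12{\cal G}(D_-).\label{RP}
\end{equation}
Here $D_\pm$ agree with $D$ on one half and equal $\theta_jD(\bar x)$ on the other. The inequality is strict unless $D(\bar x)=\theta_jD(x)$ for all $x$. By translation invariance the same holds for every cut between lattice planes.

\item The chessboard estimate.

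Call a field \emph{periodic} if $D(x+\hat\jmath)=\theta_jD(x)$ for all $x$ and $j$. For a single matrix $D_0$, let $V\psi(D_0)$ be the value of ${\cal G}$ on the periodic field with $D(0)=D_0$. Translation invariance gives $\psi(\theta_jD_0)=\psi(D_0)$. We claim that
\begin{equation}
{\cal G}(D)\le\sum_x\psi(D(x)),\label{chess}
\end{equation}
with equality only for periodic $D$.

Consider the finite set of fields whose values are images of the given matrices $D(x)$ under products of the $\theta_j$. Maximize ${\cal G}-\sum_x\psi$ over this set. The set is closed under $D\mapsto D_\pm$, and $\sum_x\psi(D(x))$ is the mean of its values on $D_+$ and $D_-$. A maximizer must therefore saturate Eq.~(\ref{RP}) for every cut. So it is periodic, and the maximum is zero. This proves the claim.

\item Variable $m$.

The scalar inequality $\omega\gamma+\varphi(\gamma)\ge-f(\omega)$, summed over eigenvalues as in step 1, gives
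\begin{equation}
-{\cal G}(D)=\min_\Gamma\Big[\Phi(\Gamma)+\sum_x\tr D(x)\rho(x)\Big].\label{dual}
\end{equation}
The minimum is over Hermitian $\Gamma$ with $-1\le\Gamma\le1$. Define $K_m^*(D_0)=\max_\rho[-\tr D_0\rho-K_m(\rho)]$, the maximum being over Hermitian $\rho$. Both $K_m$ and $K_m^*$ are invariant under $\theta_j$. Applying Eqs.~(\ref{const}) and (\ref{dual}) to a periodic field gives $\psi(D_0)\le K_m^*(D_0)$ for every $m$.

Given $\Gamma$ and $m(x)$, choose $D(x)=-\frac12\{I(m(x))^{-1},\rho(x)\}$. Then $\rho(x)$ attains the maximum defining $K^*_{m(x)}(D(x))$. Eqs.~(\ref{dual}) and (\ref{chess}) give
\[
\Phi(\Gamma)\ge-{\cal G}(D)-\sum_x\tr D(x)\rho(x)\ge-\sum_x\big[K^*_{m(x)}(D(x))+\tr D(x)\rho(x)\big]=\sum_xK_{m(x)}(\rho(x)).
\]
This is Eq.~(\ref{local}).

Suppose equality holds. Then $D$ is periodic, $\Gamma$ attains the minimum in Eq.~(\ref{dual}), and $\psi(D(x))=K^*_{m(x)}(D(x))$ at every site. Fix $x_0$ and put $m=m(x_0)$. Periodicity gives ${\cal G}(D)=\sum_xK_m^*(D(x))$, so
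\[
\Phi(\Gamma)=-\sum_x\big[K_m^*(D(x))+\tr D(x)\rho(x)\big]\le\sum_xK_m(\rho(x)).
\]
Thus $\Gamma$ saturates the bound for the constant matrix $m(x_0)$, and step 1 gives $\Gamma=\Gamma_M$. Finally, $\rho^2=(m(x_0)I(m(x_0)))^2$ for every $x_0$, so $m(x_0)$ is constant. \hfill$\square$
\end{enumerate}

\section{Fierz coefficients\label{B}}

For Hermitian $A$, and for $P=q^TBq$ with $B$ antisymmetric, Wick's theorem gives
\begin{align*}
\langle:\!(q^\dagger Aq)^2\!:\rangle&=(\tr An)^2-\tr AnAn+\tr k^\dagger AkA^T,\\
\langle:\!P^\dagger P\!:\rangle&=|\tr Bk|^2+2\tr B^\dagger n^TBn .
\end{align*}
With $\tr\lambda_a\lambda_{a'}=2\delta_{aa'}$, the color sums are
\begin{gather*}
\sum_a(\tr\lambda_aY)^2=2\tr Y^2-\tfrac2N(\tr Y)^2,\qquad\sum_a\lambda_aY\lambda_a=2\tr Y-\tfrac2NY,\\
\sum_a\lambda_aZ\lambda_a^T=2Z^T-\tfrac2NZ,\qquad\sum_A\lambda_AY^T\lambda_A=\tr Y-Y,\\
\sum_A|\tr\lambda_AZ|^2=2\tr ZZ^\dagger\quad(Z^T=-Z).
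\end{gather*}

For basis matrices, define signs by $AXA=\chi(A,X)X$ and $X^T=\chi_T(X)X$. Antisymmetry of $k$ requires $Z_X^T=-\chi_T(X)Z_X$. Put
\[
\epsilon_b(X)=\chi(b,X)\chi_T(X),\qquad S_X=1-\sum_j\chi(\alpha_j,X).
\]
Let $v_X=1$ for $X=\alpha_j$, $v_X=-1$ for $X=1$, and $v_X=0$ otherwise. Conjugation and transposition map each $X$ to $\pm X$, so no cross terms between different $X$ arise.

The $G$ couplings have the form $G\sum_A(q^\dagger Aq)^2$, with four basis matrices $A$ up to sign. Gluon exchange is
\[
-g\Big[(q^\dagger\lambda_aq)^2-\sum_j(q^\dagger\alpha_j\lambda_aq)^2\Big].
\]
The diquark couplings are Eq.~(\ref{LH}), summed over the matrices $b$. Substitution gives Eq.~(\ref{Q}) with
\begin{equation}
\begin{array}{c|ccc}
&a_X&u_X&p_X\\\hline
G\ &\ -G\sum_A\chi(A,X)\ &\ rG\sum_A\delta_{XA}\ &\ G\sum_A\chi(A,X)\chi_T(A)\\[2pt]
g\ &2g(rv_X-S_X/N)&\ 2g(S_X-rv_X/N)\ &2gS_X(\chi_T(X)+1/N)\\[2pt]
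H\ &-2H\sum_b\epsilon_b(X)&2H\sum_b\epsilon_b(X)&2rH\sum_b\delta_{Xb}
\end{array}\label{coef}
\end{equation}
In the first row $|a_X|,|p_X|\le4G$. In the second row $1-d\le S_X\le d+1$, the upper value is attained exactly by the masses, and $S_{\alpha_j}=d-1$. The singlet eigenvalue in that row is $2gS_X(N^2-1)/N$. These facts give the eigenvalue bounds used in the text.

\end{document}
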